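\documentclass[a4paper,10pt]{article}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\NEXP}{\mathrm{NEXP}}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}

\title{On the undecidability of the Fr\'echet distance of curved surfaces\\
and its complexity in the bit-model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that it is undecidable whether two piecewise polynomial surfaces in $\R^3$, given by rational coefficients, have Fr\'echet distance at most $1$. For triangulated surfaces this question is decidable by a result of Nayyeri and Xu (2018). We also determine the complexity of the Fr\'echet distance of surfaces in the bit-model, left open by Neumann (2017): approximating it to a given precision is $\NEXP$-complete, already for piecewise polynomial surfaces of bounded degree in a Euclidean space of fixed dimension.
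\end{abstract}

\section{Introduction}

Fr\'echet defined his distance for curves in 1906 \cite{F06} and for surfaces in 1924 \cite{F24}. For continuous maps $A,B\colon[0,1]^2\to\R^m$ it is the number
\begin{equation}\tag{*}\label{eq:def}
d_F(A,B)=\inf_h\,\max_{x\in[0,1]^2}|A(x)-B(h(x))|,
\end{equation}
where $h$ ranges over the orientation-preserving homeomorphisms of the square and $|\cdot|$ is the Euclidean norm.

For polygonal curves, Alt and Godau \cite{AG} found a polynomial-time algorithm. Curved input does not change this picture. Rote \cite{Rote} in the plane, and Conradi, Driemel and Kolbe \cite{CDK} in every dimension, compute the distance of piecewise algebraic curves with essentially the same number of algebraic operations. For triangulated surfaces the problem is $\NP$-hard by a result of Godau \cite{Godau}; see also \cite{BBS,BOS}. Whether it can be solved at all remained open for a long time. Alt and Buchin \cite{AB} proved upper semicomputability. Nayyeri and Xu gave an approximation algorithm \cite{NX16} and then showed that the inequality $d_F(A,B)\le\delta$ is decidable \cite{NX18}. Neumann \cite{Neumann} showed that the distance of arbitrary continuous surfaces can be approximated to any given precision in the bit-model of real computation. The same had been observed for curves in \cite{PPPSZ}.

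Two questions remain. The first is whether the exact problem stays decidable for curved surfaces with a finite description, such as the piecewise polynomial surfaces of computer-aided design. We call these \emph{splines}. The second, raised in \cite{Neumann}, is the complexity of the approximation problem. There the algorithm comes without any bound on its running time, and we know of no published lower bound beyond $\NP$-hardness. We answer both questions.

\begin{Theorem}\label{thm:main}
No algorithm decides, for two given splines $A$ and $B$ in $\R^3$ with rational coefficients, whether $d_F(A,B)\le1$. This remains true if $B$ is fixed and the degree and the number of patches of $A$ are bounded.
\end{Theorem}

\begin{Theorem}\label{thm:nexp}
There is a constant $m$ such that the following problem is $\NEXP$-complete: given splines $A,B$ in $\R^m$ and rational numbers $\delta_1<\delta_2$ in binary, distinguish $d_F(A,B)\le\delta_1$ from $d_F(A,B)\ge\delta_2$. The lower bound holds for splines of bounded degree. The upper bound holds for all surfaces that are polynomial-time computable in the bit-model.
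\end{Theorem}

Theorem \ref{thm:main} is unrelated to the undecidability of equality for real numbers given as streams of bits. The input is a finite list of rational numbers, and the theorem applies equally to a real RAM without built-in real constants. By Theorem \ref{thm:nexp}, the distance can be computed to $n$ bits in doubly exponential time and, unconditionally, not in polynomial time.

The proofs rest on the following idea. Rule the domain of $A$ by vertical lines and the domain of $B$ by horizontal lines, and call the position of a line its \emph{address}. Under any homeomorphism of small cost, every vertical line crosses all horizontal lines. A bound on the place of one crossing is therefore inherited by later crossings on the same line. At a crossing, the distance constraint can pass this bound on to the other line. Curved patches allow us to make the constraint tight exactly when the two addresses satisfy a polynomial relation. (Flat patches do not, since the distance is convex on a pair of triangles.) The bound then travels from line to line along the orbit of a dynamical system.

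Section \ref{sec:strips} sets up this mechanism. Section \ref{sec:machine} gives a dynamical system that simulates a register machine. Kurganskyy, Potapov and Sancho-Caparrini \cite{KPS} showed that one-dimensional maps built from powers and roots can do this, and we adapt their device of keeping a copy of the register in the low-order digits. The main work is in Section \ref{sec:real}, where the system is realised \emph{exactly} by polynomial patches in three dimensions. Section \ref{sec:hard} uses the same mechanism to make boundedly many strips of one surface carry exponentially many Boolean variables. The matching upper bound in Section \ref{sec:upper} is a short application of a theorem of Schaefer, Sedgwick and \v{S}tefankovi\v{c} \cite{SSS}. The use of string graph techniques for the Fr\'echet distance goes back to Nayyeri and Xu.

\section{Preliminaries}

A \emph{spline} is a continuous map from a rectangle to $\R^m$ which, on each cell of a finite rectangular grid, is a polynomial with rational coefficients. The grid lines are rational, and the grid and all coefficients are listed in binary. We allow arbitrary rational rectangles as domains, since an affine change of variables turns them into $[0,1]^2$. The maximum in \eqref{eq:def} is called the \emph{cost} of $h$. Every homeomorphism between rectangles is a uniform limit of piecewise linear ones \cite{Moise}. For polynomial-time computable real functions see \cite{Ko}. We only use that they have a polynomial modulus of continuity and can be evaluated at dyadic points in polynomial time.

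A \emph{register machine} has finitely many instructions and one register, which holds an integer $n\ge1$. An instruction either halts, or multiplies $n$ by some $b\in\{2,3\}$ and jumps, or tests whether some $b\in\{2,3\}$ divides $n$, divides by $b$ if so, and jumps according to the outcome. Storing two counters as $2^i3^j$ gives the following.

\begin{Theorem}[Minsky {\cite[Chapter 14]{Minsky}}]\label{thm:minsky}
There is a register machine for which the set of initial values on which it halts is $\Sigma^0_1$-complete.
\end{Theorem}

\begin{Theorem}[\cite{SSS}]\label{thm:sss}
The following problem is in $\NP$: given a graph and a set of permitted pairs of edges, decide whether the graph has a drawing in the plane in which only permitted pairs of edges cross.
\end{Theorem}

\section{Surfaces built from strips}\label{sec:strips}

A \emph{strip} is a spline $a\colon I\times J\to\R^m$ with values in the closed unit ball. The curve $a(z,\cdot)$ is its \emph{line} with \emph{address} $z\in I$, and the second argument is the \emph{parameter} on this line. We allow $I$ to be a point, and then regard the strip as independent of $z$.

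Let an ordered list $a_1,\dots,a_k$ of \emph{red} strips and an ordered list $b_1,\dots,b_l$ of \emph{blue} strips be given. We assemble them into two splines. For the rest of this section, rescale all addresses and parameters to $[0,1]$. Let $\bar x$ be the point of $[0,1]$ nearest to $x$, and let $\chi(x)=\max\{0,1-|x-\bar x|\}$. Put
\begin{align*}
A_0(s,u)&=\sum_i\chi(s-4i)\,a_i(\overline{s-4i},u) &&\text{on }[2,4k+3]\times[0,1],\\
B_0(v,t)&=\sum_j\chi(t-4j)\,b_j(\overline{t-4j},v) &&\text{on }[0,1]\times[2,4l+3].
\end{align*}
Thus the red strips stand side by side, the blue strips lie on top of each other, and between two strips the surface passes through the origin. Surround each of the two rectangles by a frame of width $1$. With $\pi$ denoting the nearest-point projection to the inner rectangle, define
\[
A(x)=A_0(\pi x)+\Phi(x-\pi x),\qquad \Phi(o)=3\,(o_1|o_2|,\,|o_1|o_2,\,0,\dots,0),
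\]
and define $B$ from $B_0$ in the same way. The term $\Phi$ vanishes outside the four corner cells of the frame, and the first term vanishes inside them.

We identify the line of $a_i$ with address $z$ with the vertical segment $s=4i+z$ in the domain of $A$. Its points in the frame are assigned the parameter $0$ or $1$. Blue lines are horizontal segments in the same way. Given a homeomorphism $h$, a \emph{crossing} of a red and a blue line is a point of the first that $h$ maps to the second. It has a parameter on each of the two lines, and the corresponding values of the two strips differ by at most the cost of $h$.

\begin{Lemma}\label{lem:order}
Let $h$ have cost less than $2$.
\begin{enumerate}
\item The map $h$ sends the lower end of every red line below all blue lines and its upper end above all blue lines. The same holds for $h^{-1}$ and the left and right ends of the blue lines. In particular, every red line crosses every blue line.
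\item Suppose that a line has a crossing with parameter $u$ with some line of a strip $Y$ of the other colour. Then it has a crossing with parameter $\ge u$ with every line of every strip after $Y$, and a crossing with parameter $\le u$ with every line of every strip before $Y$.
\end{enumerate}
\end{Lemma}
\begin{proof}
At an outer corner, $A$ has the value $(\pm3,\pm3,0,\dots,0)$. This has distance more than $2$ from every value of $B$ outside the corresponding corner cell. So $h$ maps each outer corner into the corresponding corner cell. The top side is mapped to the boundary arc that joins the images of the top corners and avoids the images of the bottom corners. This arc lies in the top row of the frame. The other sides, and $h^{-1}$, are treated in the same way. The remaining claims follow from the intermediate value theorem, applied along the line.
\end{proof}

Conversely, a monotone choice of crossings bounds the distance from above.

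\begin{Lemma}\label{lem:match}
Let $\delta\ge1$. Suppose that $u_{ij},v_{ij}\colon[0,1]\to[0,1]$ are continuous, that $u_{ij}(z)$ is nondecreasing in $j$, that $v_{ij}(y)$ is nondecreasing in $i$, and that
\[
|a_i(z,u_{ij}(z))-b_j(y,v_{ij}(y))|\le\delta\qquad\text{for all }i,j,z,y.
\]
Then $d_F(A,B)\le\delta$.
\end{Lemma}
\begin{proof}
We define functions $U,V$ on $[2,4k+3]\times[2,4l+3]$. On the block $[4i-1,4i+2]\times[4j-1,4j+2]$ put $U(s,t)=u_{ij}(\overline{s-4i})$ and $V(s,t)=v_{ij}(\overline{t-4j})$. Extend $U$ first in the direction of $s$, linearly between blocks and constantly at the two ends. Then extend it linearly in the direction of $t$, with $U=0$ for $t=2$ and $U=1$ for $t=4l+3$. The result is continuous and nondecreasing in $t$. Extend $V$ symmetrically.

We claim that $|A_0(s,U)-B_0(V,t)|\le\delta$. Outside the blocks, one of the two points is $0$ and the other lies in the unit ball. On a block the difference has the form $\chi a-\chi'b$ with $\chi,\chi'\in[0,1]$ and $|a-b|\le\delta$. It is a convex combination of $0$, $a$, $-b$ and $a-b$, which proves the claim.

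After arbitrarily small changes that keep the boundary values, $U$ is strictly increasing in $t$ and $V$ is strictly increasing in $s$. Then $(s,t)\mapsto(s,U)$ and $(s,t)\mapsto(V,t)$ are orientation-preserving homeomorphisms onto the two inner rectangles, and they map each side to the corresponding side. Let $h$ be the inverse of the first followed by the second. Extend it to the frame by $h(x)=h(\pi x)+x-\pi x$. The terms $\Phi$ cancel, so the cost of $h$ exceeds $\delta$ by as little as we please.
\end{proof}

\section{A register machine on the unit interval}\label{sec:machine}

\begin{Definition}
A \emph{rule} is a pair $(p,q)$ of nondecreasing polynomials $[0,1]\to[0,1]$ with rational coefficients. It leads from $p(z)$ to $q(z)$, for every $z\in[0,1]$. Given a finite set of rules, a point is \emph{reachable} from $x$ if finitely many such steps lead from $x$ to it. A \emph{$\gamma$-barrier} between $x$ and $x'$ is a $1$-Lipschitz function $\beta\colon[0,1]\to[0,1]$ with $\beta(x)=0$, $\beta(x')\ge\gamma$, and $\beta\circ q\le2\,\beta\circ p$ for every rule $(p,q)$.
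\end{Definition}

\begin{Proposition}\label{prop:machine}
There are a finite set of rules, rational numbers $\gamma\in(0,1]$ and $x_\infty\in[0,1]$, and a computable sequence of rational numbers $x_n\in[0,1]$ with the following properties. If the machine of Theorem \ref{thm:minsky} halts on $n$, then $x_\infty$ is reachable from $x_n$. Otherwise there is a $\gamma$-barrier between $x_n$ and $x_\infty$.
\end{Proposition}
\begin{proof}
We first describe a system with finitely many states and a value in $[0,\frac32]$. The register content $n$ is stored as $2^{-n}$. For $(i,j)\in\{(1,1),(1,2),(1,3),(2,1),(3,1)\}$ consider the following subroutine. It starts with the step
\[
z^i\longmapsto z^i+z^{i+j}\qquad(0\le z\le\tfrac12).
\]
It then enters a loop, in which a value in $[0,\frac34]$ is doubled, while a value in $[1,\frac32]$ is decreased by $1$ and the loop is left. The loop uses six states to count the doublings modulo $6$. Started with $2^{-ir}$, where $r\ge1$ is an integer, the subroutine passes through the values $2^{-e}(1+2^{-jr})$ for $e=ir,\dots,1,0$. It ends with the value $2^{-jr}$, in a state that records $ir$ modulo $6$.

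Multiplication by $b$ is the subroutine $(1,b)$. For conditional division we run $(1,1)$, which restores the value and reveals whether $b$ divides $n$. If so, we run $(b,1)$. A halting instruction maps all of $[0,\frac12]$ to the value $0$ in a new final state. Every step is parametrised by polynomials $p,q$ with $0\le q'\le2p'$. Exactly one step applies to each non-final configuration of the simulation, and the value has distance at least $\frac14$ from the domain of any other step of the same state.

Number the states $0,\dots,Q-1$, and identify the value $x$ in state $e$ with the point $(2e+x)/(2Q)$. The steps become rules. Let $x_n$ be the initial configuration for the input $n$, let $x_\infty$ be the final configuration, and let $\gamma=1/(8Q)$. The first claim is clear.

Suppose that the machine does not halt, and let $O$ be the set of points reachable from $x_n$. Then $\operatorname{dist}(x_\infty,O)\ge\gamma$. For every rule $(p,q)$, each point of $O$ lies in $p([0,1])$ or has distance at least $\gamma$ from this interval. Put $\beta=\min\{\gamma,\operatorname{dist}(\cdot,O)\}$. If $o\in O$ and $|p(z)-o|<\gamma$, then $o=p(z')$ for some $z'$. Hence $q(z')\in O$ and $|q(z)-q(z')|\le2|p(z)-o|$. This gives $\beta(q(z))\le2\beta(p(z))$ when $\beta(p(z))<\gamma$, and otherwise the inequality is trivial.
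\end{proof}

\section{Realisation of rules by surfaces}\label{sec:real}

Fix rules $(p_i,q_i)$, $1\le i\le k$, and rational numbers $\gamma\in(0,1]$ and $x_\infty\in[0,1]$. This section is devoted to the following statement.

\begin{Proposition}\label{prop:real}
There are a spline $B$ in $\R^3$ and splines $A_x$ in $\R^3$, computable from a rational number $x\in[0,1]$ and with a common grid and bounded degree, such that:
\begin{enumerate}
\item If $x_\infty$ is reachable from $x$, then $d_F(A_x,B)>1$.
\item If there is a $\gamma$-barrier between $x$ and $x_\infty$, then $d_F(A_x,B)\le1$.
\end{enumerate}
\end{Proposition}

The main strips will be called \emph{wires}. The red wires are $L,M_1,\dots,M_k,R$ and the blue wires are $D,E_1,F_1,\dots,E_k,F_k$. They are joined by the \emph{links}
\[
D\to L\to E_i\to M_i\to F_i\to R\to D\qquad(1\le i\le k).
\]
One passage around this cycle will apply the $i$-th rule. Each wire $X$ has addresses $z\in[0,1]$ and two functions $\inn_X,\out_X$ of the address. For $D,L,R$ both are the identity, for $E_i$ both are $p_i$, and for $F_i$ both are $q_i$. For $M_i$ we put $\inn=p_i$ and $\out=q_i$. Given a link $X\to Y$ and addresses $z$ of $X$ and $y$ of $Y$, we write
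\[
\Delta=|\out_X(z)-\inn_Y(y)|.
\]
The construction depends on a rational number $\eps>0$, which is fixed at the end to be sufficiently small. All $O$-terms are uniform in the addresses and parameters.

We begin with one curve for each wire. The point is that linked curves have distance \emph{exactly} $1$ at matching addresses and are closer elsewhere.

\begin{Lemma}\label{lem:base}
For small $\eps$ there are continuous curves $P_X\colon[0,1]\to\R^3$ with the following properties.
\begin{enumerate}
\item For every link $X\to Y$ we have $|P_X(z)-P_Y(y)|^2\le1-\eps^4\Delta^2/6$, with equality if $\Delta=0$.
\item We have $P_X=X^\circ+O(\eps^2)$. Here $X^\circ$ is one of six distinct points $D^\circ$, $L^\circ$, $E^\circ$, $M^\circ$, $F^\circ$, $R^\circ$, each with first coordinate $0$ and norm less than $0.62$.
\item We have $P_X(z)=\mu(z)N(z)$, where $\mu$ is continuous and $H(z,\mu(z))=0$. The vector $N$ and the function $H$ are polynomials with rational coefficients in $\eps^2$ and their arguments. For $\eps=0$ they do not depend on $z$, and $\mu(z)=\mu^\circ+O(\eps^2)$ for a simple root $\mu^\circ$ of this limit of $H$.
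\end{enumerate}
\end{Lemma}
\begin{proof}
We first work in the plane, with points for red wires and circles for blue wires. For a rule $(p,q)$ define the following functions of $z$:
\begin{gather*}
\xi=\eps^2p,\qquad\eta=\eps^2q,\qquad g=\xi-\eta,\\
r_1=\frac14+\int_0^zg\,d\xi,\qquad r_2=\frac{1+g^2}2-r_1,\qquad\lambda=\frac{2r_1}{1+g^2}.
\end{gather*}
For small $\eps$ we have $\frac13<\lambda<\frac23$. To the address $z$ we assign these objects:
\[
\begin{array}{ll@{\qquad}ll}
L: & \text{point }(\eps^2z,-\tfrac12), & D: & \text{centre }(\eps^2z,0),\text{ radius }\tfrac12,\\[2pt]
M: & \text{point }(\xi-\lambda g,\lambda-\tfrac12), & E: & \text{centre }(\xi,r_1-\tfrac12),\text{ radius }r_1,\\[2pt]
R: & \text{point }(\eps^2z,\tfrac12), & F: & \text{centre }(\eta,\tfrac12-r_2),\text{ radius }r_2.
\end{array}
\]
The \emph{power} of a point $x$ with respect to the circle with centre $c$ and radius $r$ is $|x-c|^2-r^2$. For the four links that involve $L$ or $R$, the power is exactly $\eps^4\Delta^2$. For $E\to M$, take the circle with address $z$ and the point with address $y$, and mark values at $y$ by a hat. Since $\hat\lambda(1+\hat g^2)=2\hat r_1$, the power is
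\begin{align*}
(\hat\xi-\hat\lambda\hat g-\xi)^2+\hat\lambda^2-2\hat\lambda r_1
&=(\hat\xi-\xi)^2-2\hat\lambda\bigl(\hat g(\hat\xi-\xi)-(\hat r_1-r_1)\bigr)\\
&=2\int_z^y\Bigl((1-\hat\lambda)\bigl(\hat\xi-\xi(\zeta)\bigr)+\hat\lambda\bigl(\hat\eta-\eta(\zeta)\bigr)\Bigr)\,d\xi(\zeta).
\end{align*}
As $\xi$ and $\eta$ are nondecreasing, this is at least $(1-\hat\lambda)(\hat\xi-\xi)^2\ge\eps^4\Delta^2/3$, and it vanishes if $\Delta=0$. We have $dr_2=-g\,d\eta$ and $1-\lambda=2r_2/(1+g^2)$. So reflection in the horizontal axis exchanges $(\xi,g,r_1,\lambda)$ with $(\eta,-g,r_2,1-\lambda)$, and the same conclusion holds for $M\to F$.

We lift this picture to space by stereographic projection. A point $x$ is sent to
\[
\sigma(x)=\frac{(2x_1,\,2x_2,\,|x|^2-1)}{2(1+|x|^2)},
\]
which has norm $\frac12$. For a circle put $\tau=|c|^2-r^2$ and $N=(-2c_1,-2c_2,1-\tau)$. The power of $x$ equals $(1+|x|^2)\bigl(\langle N,\sigma(x)\rangle+\frac{1+\tau}2\bigr)$. Send the circle to $\mu N$, where $\mu$ is the positive root of $H=|N|^2\mu^2+(1+\tau)\mu-\frac34$. Then
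\begin{equation}\label{eq:lift}
1-|\sigma(x)-\mu N|^2=(1+\tau)\mu+2\mu\langle N,\sigma(x)\rangle=\frac{2\mu}{1+|x|^2}\bigl(|x-c|^2-r^2\bigr).
\end{equation}
This defines the curves $P_X$. For $\eps=0$ we obtain, with the blue points rounded,
\begin{align*}
L^\circ&=(0,-0.4,-0.3),& M^\circ&=(0,0,-0.5),& R^\circ&=(0,0.4,-0.3),\\
D^\circ&=(0,0,0.617),& E^\circ&=(0,0.236,0.472),& F^\circ&=(0,-0.236,0.472).
\end{align*}
In this limit $\mu>0.47$ and $|x|\le\frac12$. So the factor $2\mu/(1+|x|^2)$ in \eqref{eq:lift} exceeds $\frac12$ for small $\eps$. This proves (1) and (2), and (3) for blue wires. A red curve is rational. Write it as $N/Q$, where $Q$ is a positive constant for $\eps=0$, and take $H=Q\mu-1$.
\end{proof}

The curves are not polynomial, but they lie on polynomial patches, and we are free to choose the transversal direction of each patch. Let $X_-^\circ$ and $X_+^\circ$ be the limit points of the predecessors and of the successors of $X$. The vectors $X^\circ-X^\circ_\pm$ have length $1$. They are neither equal nor opposite, since $0<|X_+^\circ-X_-^\circ|<2$. Hence there are $\theta\in(0,0.01]$ and vectors $w_X$, each within $0.01$ of $(0.6,0,0)$ and with first coordinate $0.6$, such that
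\[
\langle w_X,X^\circ-X_-^\circ\rangle=\theta,\qquad\langle w_X,X^\circ-X_+^\circ\rangle=-10\,\theta.
\]

\begin{Lemma}\label{lem:core}
For small $\eps$ there are polynomial maps $c_X\colon[0,1]\times[-1,1]\to\R^3$ with rational coefficients and continuous functions $e_X=O(\eps)$ such that
\[
c_X(z,e_X(z))=P_X(z),\qquad c_X(z,e)=X^\circ+e\,w_X+O(\eps).
\]
Call $e-e_X(z)$ the \emph{offset} of the point $c_X(z,e)$. For a link $X\to Y$, consider a point of $c_X(z,\cdot)$ with offset $s$ and a point of $c_Y(y,\cdot)$ with offset $t$, and let $\ell$ be their distance.
\begin{enumerate}
\item If $\Delta=0$, $\ell\le1+\delta$ and $s\le\alpha$, where $0\le\delta\le1$ and $\alpha\ge0$, then $t\le11\alpha+3\delta/\theta$.
\item If $0\le s,t\le\eps^4$ and $t\le8s+2\eps^4\Delta^2$, then $\ell\le1$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Take $N,H,\mu^\circ$ from Lemma \ref{lem:base}, and let $H'\ne0$ be the value of $\partial_\mu H$ at $\eps=0$ and $\mu=\mu^\circ$. Choose a rational number $\mu^*$ within $\eps^2$ of $\mu^\circ$ and a rational vector $w^*$ within $\eps$ of $w_X/H'$. Put
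\[
c_X(z,e)=(\mu^*+\eps e)N(z)+\eps^{-1}H(z,\mu^*+\eps e)\,w^*,\qquad e_X(z)=(\mu(z)-\mu^*)/\eps.
\]
Then $c_X(z,e_X(z))=P_X(z)$ and $\partial_ec_X=w_X+O(\eps)$, which gives the first assertion.

The two points are $P_X(z)+s\bar w_X$ and $P_Y(y)+t\bar w_Y$, where $\bar w_X=w_X+O(\eps)$ and $\bar w_Y=w_Y+O(\eps)$. Therefore
\[
\ell^2=|P_X(z)-P_Y(y)|^2-2\theta_1s+2\theta_2t+|s\bar w_X-t\bar w_Y|^2
\]
with $\theta_1=10\theta+O(\eps)$ and $\theta_2=\theta+O(\eps)$. In case (1) the first term is $1$, so $2\theta_2t\le2\theta_1\alpha+3\delta$, and the claim follows. In case (2) the last term is at most $s^2+t^2$. For small $\eps$ we get
\[
\ell^2\le1-\tfrac16\eps^4\Delta^2-18\,\theta s+\tfrac94\theta t\le1-\tfrac16\eps^4\Delta^2+\tfrac92\theta\eps^4\Delta^2\le1.\qedhere
\]
\end{proof}

We now assemble the surfaces. Add two constant red strips: the \emph{start} $S$, with value $P_R(x)$, and the \emph{target} $T$, whose value is the point of $c_L(x_\infty,\cdot)$ with offset $\eps^4\gamma^2$. Both points are rational. Add the links $S\to D\to T$. They are covered by Lemma \ref{lem:core} as special cases of $R\to D\to L$. Order the strips as follows:
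\[
\text{red: }T,L,M_1,\dots,M_k,R,S;\qquad\text{blue: }D,E_1,F_1,\dots,E_k,F_k.
\]
Two properties of this order are immediate from the list of links.
\begin{itemize}
\item[(O1)] The predecessors of a wire all come before its successors, or all come after them.
\item[(O2)] Let the \emph{span} of a wire consist of the strips of the other colour from its first neighbour to its last, and let the spans of $S$ and $T$ consist of all blue strips. If a red and a blue strip lie in each other's span, then they are linked.
\end{itemize}

The patches $c_X$ of unlinked wires may be too far apart to be matched. We therefore give each line a place to go outside its span. For each wire $X$ and each of its two \emph{ends} $\pm$, choose a rational unit vector $\omega_X^\pm$ within $0.05$ of $(\pm1,0,0)$, such that no two of these vectors are parallel. Choose a rational number $\rho\in(0.5,0.51)$ such that $\rho|\omega\pm\omega'|\le1$ for any two distinct ones. Extend $c_X$ to $e\in[-2,2]$ by linear interpolation, with $c_X(z,\pm2)=\rho\,\omega_X^\pm$. The \emph{guard} of the end $\pm$ is a constant strip of the colour opposite to $X$, with value $-\rho\,\omega_X^\pm$.

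For small $\eps$ all values of $c_X$ have norm at most $0.9$, and $\langle c_X(z,\pm1),\omega_X^\pm\rangle\ge0.59-0.9\cdot0.05>\rho$. Hence
\begin{equation}\label{eq:guard}
|c_X(z,\pm e)+\rho\,\omega_X^\pm|\ge2\rho>1\qquad(1\le e\le2).
\end{equation}
Insert the two guards of $X$ into the list directly outside the span of $X$, the guard of $+$ on the side of the predecessors and the guard of $-$ on the side of the successors. Guards that fall into the same gap are ordered arbitrarily. The strip of the wire $X$ is $(z,u)\mapsto c_X(z,-u)$ if the predecessors come first, and $(z,u)\mapsto c_X(z,u)$ otherwise. In either case, Lemma \ref{lem:order}.2 lets us pass from a crossing to a strip on the successors' side without increasing $e$, and to a strip on the predecessors' side without decreasing $e$.

Let $A_x$ and $B$ be the resulting splines. Only the strip $S$ depends on $x$.

\begin{proof}[Proof of Proposition \ref{prop:real}]
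(1) Suppose that $x_\infty$ is reached in $n$ steps, and that $h$ has cost at most $1+\delta<2\rho$, where $\delta\ge0$. Every crossing of a wire with one of its neighbours has $|e|<1$ on this wire. Indeed, otherwise Lemma \ref{lem:order}.2 yields a crossing with one of its guards that contradicts \eqref{eq:guard}. So Lemma \ref{lem:core} applies to all crossings of linked strips.

Write $(X,z)$ for the line of $X$ with address $z$. Say that it is \emph{bounded by} $\alpha\ge0$ if its offset is at most $\alpha$ at some crossing with a predecessor. Any crossing with $S$ shows that $(D,x)$ is bounded by $3\delta/\theta$. Let $(X,z)$ be bounded by $\alpha$, and let $X\to Y$ be a link with $\out_X(z)=\inn_Y(y)$. By Lemma \ref{lem:order}.2, the line $(X,z)$ has a crossing with $(Y,y)$ at which its offset is at most $\alpha$. By Lemma \ref{lem:core}.1, the line $(Y,y)$ is bounded by $11\alpha+3\delta/\theta$. A step from $p_i(z)$ to $q_i(z)$ corresponds to the chain
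\[
(D,p_i(z)),\ (L,p_i(z)),\ (E_i,z),\ (M_i,z),\ (F_i,z),\ (R,q_i(z)),\ (D,q_i(z)).
\]
After $n$ steps we arrive at $(D,x_\infty)$. One more application, to the link $D\to T$, gives
\[
\eps^4\gamma^2\le(3\delta/\theta)\,(1+11+\dots+11^{6n+1}).
\]
This is a positive lower bound on $\delta$ that does not depend on $h$. Hence $d_F(A_x,B)>1$.

(2) Let $\beta$ be a barrier. We choose parameters as in Lemma \ref{lem:match}. Against the strips between its two guards, these included, the line $(X,z)$ of a wire uses its point with offset $\eps^4\beta(\inn_X(z))^2$. Call these points, and the values of $S$ and $T$, \emph{working points}. Against the strips beyond the guard of an end $\pm$, the line uses $e=\pm2$. The constant strips use any fixed parameter. This choice is continuous and monotone. Every point used is a working point or one of the points $\pm\rho\omega$, so there are three cases.

Two points $\pm\rho\omega$ and $\pm\rho\omega'$ that are paired belong to different ends, because a wire uses a working point against its own guards. Their distance is at most $1$ by the choice of $\rho$.

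A working point has the form $X^\circ+O(\eps)$. Its norm is at most $0.63$ and its first coordinate is at most $0.01$ in absolute value. Its squared distance from $\pm\rho\omega$ is thus at most $0.63^2+0.51^2+2\cdot0.51\cdot(0.01+0.63\cdot0.05)<1$.

If two working points are paired, then their strips form a link $X\to Y$ by (O2). We have
\[
\beta(\inn_Y(y))\le\beta(\out_X(z))+\Delta\le2\beta(\inn_X(z))+\Delta.
\]
Squaring shows that the offsets satisfy $t\le8s+2\eps^4\Delta^2$. This includes $S$ and $T$, since $\beta(x)=0$ and $\gamma\le\beta(x_\infty)$. By Lemma \ref{lem:core}.2 the distance is at most $1$.

Lemma \ref{lem:match} now gives $d_F(A_x,B)\le1$.
\end{proof}

\section{Hardness of approximation}\label{sec:hard}

We reduce from a succinct form of satisfiability. A \emph{shift formula} has variables $x_a(n)$, with \emph{names} $1\le a\le k$ and positions $0\le n\le N$, and is a list of \emph{schemes}. A scheme consists of a sign, an interval $J$ with integer endpoints, names $a_1<\dots<a_r$, and integers $c_i$ with $J+c_i\subseteq[0,N]$. It stands for the clauses $\bigvee_ix_{a_i}(n+c_i)$ if it is positive, and $\bigvee_i\neg x_{a_i}(n+c_i)$ if it is negative, for all integers $n\in J$. All numbers are given in binary.

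\begin{Lemma}\label{lem:formula}
For some fixed $k$, satisfiability of shift formulas with $k$ names is $\NEXP$-hard.
\end{Lemma}
\begin{proof}
Fix a nondeterministic one-tape machine for a $\NEXP$-complete language. Write its Cook--Levin tableau \cite{Sipser} row after row, with rows of exponential length $W$ delimited by markers, and let $x_a(n)$ say that cell $n$ holds the symbol $a$. Each cell must hold exactly one symbol, all $2\times3$ blocks must be legal, and the rejecting state must not occur. These conditions are boundedly many clauses of bounded length, repeated over intervals of positions, with shifts in $\{0,1,2,W,W+1,W+2\}$. The first row is fixed by polynomially many schemes of length one. To obtain uniform signs and distinct names within a clause, add to each name a bounded chain of new names. Each is forced to be the negation of the one before by the schemes $x\vee y$ and $\neg x\vee\neg y$.
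\end{proof}

\begin{Proposition}\label{prop:hard}
Let $m=15(k+2)+1$. From a shift formula with $k$ names one can compute in polynomial time splines $A,B$ of bounded degree in $\R^m$ and a rational number $\kappa>0$, such that $d_F(A,B)\le1+\kappa/100$ if the formula is satisfiable, and $d_F(A,B)\ge1+\kappa/5$ if it is not.
\end{Proposition}

The construction and its analysis occupy the remainder of the section. The strips are, in order,
\[
\text{red: }L,X_1,\dots,X_k,R;\qquad\text{blue: }S,D,\text{ positive schemes},\text{ negative schemes},U.
\]
The address interval is $J$ for a scheme, $\{0\}$ for $S$, and $[0,N]$ for the others. The parameter interval is $[0,4]$ for $X_a$, it is $[0,2r]$ for a scheme with $r$ literals, and it is $[0,1]$ for the others. On $X_a$, the parameters $1$ and $3$ mean false and true. On a scheme, the parameter $2i-1$ selects the $i$-th literal. The parameters $0$ and $4$ on $X_a$, and $0$ on a scheme, are \emph{idle}. The strips $L,U,R,D$ form a loop whose task is to forbid idle parameters at all integer addresses. We call the parameter $1$ \emph{on} and $0$ \emph{off} for $L$ and $U$, and the other way round for $R$ and $D$.

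A \emph{window} is a pair of a red and a blue strip, together with an integer shift $c$ and a set of forbidden pairs $(u,v)$ of integer parameters. We use the following windows. The shift is $0$ unless stated otherwise.
\begin{itemize}
\item[(W1)] For each arrow of $L\to U\to R\to D\to L$, it is forbidden that the first strip is on and the second is off. The last arrow has shift $1$. For $(L,S)$ it is forbidden that $L$ is off.
\item[(W2)] For $(X_a,D)$ it is forbidden that $D$ is on and $u=0$. For $(X_a,U)$ it is forbidden that $U$ is on and $u=4$. For $(L,C)$, where $C$ is a scheme, it is forbidden that $L$ is on and $v=0$.
\item[(W3)] For a scheme $C$, let $u_C=3$ if $C$ is positive and $u_C=1$ if it is negative. The window $(X_{a_i},C)$ has shift $c_i$. A pair is allowed if $u$ or $v$ is idle, or if both are odd and $v=2i-1\Leftrightarrow u=u_C$. All other pairs are forbidden.
\end{itemize}
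Let $\gamma=1/(100(N+1))$. For a window, let $f(u,v)$ be the piecewise bilinear function that is $1$ at forbidden and $0$ at allowed integer pairs. With $z$ the red and $y$ the blue address, put
\[
\phi=\gamma^2f(u,v)-(z-y-c)^2.
\]
For all other pairs of strips put $\phi=0$.

To realise these functions, give each red strip its own $15$ coordinates. Let $F(z,u)$ list in them the products of $1,z,z^2$ with the at most five hat functions of the integer points of its parameter interval. Then for each blue strip there is a spline $G(y,v)$ such that $\phi=\langle F,G\rangle$ for all red strips. Compute an integer $K\ge1$ that bounds all $|F|^2$ and $|G|^2$, and put $\eps=\gamma/(10K)$ and $\kappa=\eps^2\gamma^2$. The red and blue strips are
\[
a=\bigl(\tfrac12-\tfrac12\eps^2|F|^2,\ \eps F\bigr),\qquad b=-\bigl(\tfrac12-\tfrac12\eps^2|G|^2,\ \eps G\bigr).
\]
They lie in the unit ball, and
\[
|a-b|^2=1+2\eps^2\phi+\tfrac14\eps^4(|F|^2+|G|^2)^2.
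\]
The last term lies in $[0,\kappa/100]$. Hence $\phi\le0$ implies $|a-b|\le1+\kappa/100$, and $\phi\ge\gamma^2/4$ implies $|a-b|\ge1+\kappa/5$. Proposition \ref{prop:hard} follows from the next two lemmas.

\begin{Lemma}
If the formula is satisfiable, then $d_F(A,B)\le1+\kappa/100$.
\end{Lemma}
\begin{proof}
Fix a satisfying assignment. For an address $z$, let $n$ be a nearest integer and $\|z\|=|z-n|$. We choose parameters as in Lemma \ref{lem:match}, interpolating linearly in $\|z\|$ between the stated ranges. Except for schemes, they do not depend on the strip of the other colour. The strip $S$ uses the parameter $0$.
\begin{itemize}
\item Let $\iota=4n+1,\dots,4n+4$ for $L,U,R,D$ respectively. The line is on for $\|z\|\le2\iota\gamma$ and off for $\|z\|\ge(2\iota+1)\gamma$. In particular it is off for $\|z\|\ge0.09$.
\item A line of $X_a$ has parameter $3$ or $1$, according to $x_a(n)$, for $\|z\|\le0.1$. It has the adjacent idle parameter $4$ or $0$ for $0.15\le\|z\|\le0.35$, and parameter $0$ for $\|z\|\ge0.4$.
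\item For a scheme, let $I\ne\emptyset$ be the set of indices of the true literals of its clause at $n$. Let $j_i$ be the largest element of $I$ that is at most $i$, or $\min I$ if there is none. Then $j_i$ is nondecreasing, and $j_i=i$ if and only if $i\in I$. For $\|z\|\le0.2$ use the parameter $2j_i-1$ against $X_{a_i}$, and extend this monotonically, by the same values, to the other red strips. For $\|z\|\ge0.3$ use $0$.
\end{itemize}
These choices are continuous and monotone. It remains to check that $\phi\le0$, that is, it suffices that $f=0$ in every window whenever $|z-y-c|<\gamma$.

For an arrow in (W1), suppose that the first strip is not off. Its address is within $(2\iota+1)\gamma$ of an integer. So the other address is within $2(\iota+1)\gamma$ of the corresponding integer, and the second strip is on. Likewise $L$ is on within $\gamma$ of $0$. In (W2), if the strip of the loop is not off, then the other address is within $0.1$ of an integer, where the parameter is an odd integer. In (W3), if $\|z\|\le0.15$, then $v=2j_i-1$, and $u$ lies on a unit segment both of whose endpoints are allowed with $v$. If $0.35\le\|z\|\le0.4$, then $v=0$. For all other $z$, the parameter $u$ is idle. In each case $f=0$.
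\end{proof}

\begin{Lemma}
If $d_F(A,B)<1+\kappa/5$, then the formula is satisfiable.
\end{Lemma}
\begin{proof}
Take $h$ of cost less than $1+\kappa/5$. We only consider lines with integer addresses. We may assume that $h$ is piecewise linear and that these lines cross transversally, in finitely many points. By Lemma \ref{lem:order}.1, each red line has an odd number of crossings with each blue line. Round the parameters of all crossings to the nearest integer, upwards in case of a tie. If the rounded pair is forbidden, then $f\ge\frac14$. So no crossing in a window with $z=y+c$ has a forbidden rounded pair.

By Lemma \ref{lem:order}.2, a lower bound on the parameters of \emph{all} crossings with one line also holds for all crossings with later strips. An upper bound passes in the same way to earlier strips. By (W1), the line $(L,0)$ is on at all crossings with $S$, and hence with all later strips. It follows in turn that $(U,0)$ is on at all crossings with strips after $L$, that $(R,0)$ is on at all crossings with strips before $U$, that $(D,0)$ is on at all crossings with strips before $R$, and that $(L,1)$ is on at all crossings with strips after $D$. By induction the same holds at all integer addresses. By (W2) and the same argument, no crossing of a strip $X_a$ with a scheme has an idle rounded parameter. In the windows (W3), both rounded parameters are therefore odd.

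Fix a height that separates the positive from the negative schemes in the domain of $B$. Declare $x_a(n)$ true if $h$ maps the point with parameter $2$ of the line $(X_a,n)$ below this height.

Consider the clause at $n$ of a scheme $C$, and let $\ell_i$ be the red line $(X_{a_i},n+c_i)$. For even $e\in[0,2r]$, let $\pi_i(e)\in\{0,1\}$ be the parity of the number of crossings of $\ell_i$ and $(C,n)$ with $v>e$. Then $\pi_i(0)=1$ and $\pi_i(2r)=0$. For $0<e<2r$, we have $\pi_i(e)=1$ if and only if $h^{-1}$ maps the point with parameter $e$ to the left of $\ell_i$. Hence $\pi_i(e)$ is nondecreasing in $i$. Let $i$ be least with $\pi_i(2i)=0$. Then $\pi_i(2i-2)=1$, so an odd number of crossings with $\ell_i$ have $v$ rounding to $2i-1$. By (W3), these are exactly the crossings at which $u$ rounds to $u_C$.

If $C$ is positive, an odd number of crossings thus have $u>2$. The point with parameter $2$ of $\ell_i$ is then mapped below $(C,n)$, and its variable is true. If $C$ is negative, an odd number of crossings have $u<2$. The point is then mapped above $(C,n)$, and its variable is false. In both cases the clause is satisfied.
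\end{proof}

\section{Reduction to a graph drawing problem}\label{sec:upper}

\begin{Proposition}\label{prop:upper}
Let $A,B$ be surfaces in a metric space. Suppose that we are given rational numbers $\delta,\eps>0$, triangulations of the two squares in which the image of every triangle has diameter at most $\eps$, and the distances between the images of all vertices up to an error of $\eps$. There is a nondeterministic algorithm, polynomial in the size of these data, that accepts if $d_F(A,B)\le\delta$ and rejects if $d_F(A,B)>\delta+7\eps$.
\end{Proposition}
\begin{proof}
Call the two triangulations red and blue, and number their vertices. A red and a blue simplex are \emph{close} if the given distance for their first vertices is at most $\delta+4\eps$. Simplices that meet under a homeomorphism of cost at most $\delta+\eps$ are close. If two simplices are close, then the images of any two triangles containing them are pointwise within $\delta+7\eps$.

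Guess how the red and blue boundary vertices interleave, respecting their anticlockwise orders. Glue the two boundaries accordingly into one cycle $Z$, and check that boundary simplices which meet in $Z$ are close. Add a vertex $o$ joined to all vertices of $Z$. For each interior vertex $x$, guess a close triangle of the other colour, and add an auxiliary vertex joined to $x$ and to the three corners of that triangle. Permit only the following crossings: two close interior edges of different colours; two auxiliary edges; and an auxiliary edge for $x$ with an interior edge of the colour of $x$. Accept if a drawing exists. By Theorem \ref{thm:sss} this is a nondeterministic polynomial-time procedure.

If $d_F(A,B)\le\delta$, overlay the two triangulations by a piecewise linear homeomorphism in general position of cost at most $\delta+\eps$. This yields correct guesses and a drawing.

Conversely, take a drawing. The red edges, $Z$ and the edges at $o$ form a plane graph. It is $3$-connected, since it arises from a triangulated sphere by subdividing edges not incident to $o$ and joining the new vertices to $o$. By Whitney's theorem \cite{Diestel}, its faces are the red triangles and the triangles at $o$. By the Schoenflies theorem \cite{Moise}, the drawing extends to a homeomorphism from the red square to the disc in the sphere that is bounded by $Z$ and does not contain $o$. The same holds for blue. Together these give a homeomorphism $h$ between the squares, which preserves the orientation of the boundary.

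Two faces of a $3$-connected plane graph share at most two vertices. So the auxiliary edges force each interior vertex into the triangle guessed for it. Now suppose that a red and a blue triangle meet. Then their boundaries meet in $Z$, or two of their interior edges cross, or one triangle lies in the interior of the other. In each case they contain close simplices. Hence $h$ has cost at most $\delta+7\eps$.
\end{proof}

\section{Undecidability and complexity of the Fr\'echet distance}

We can now prove the two main results. The first holds in the following precise form.

\begin{Theorem}
The set of pairs of splines in $\R^3$ with Fr\'echet distance at most $1$ is $\Pi^0_1$-complete. There are a spline $B$ and a computable sequence of splines $A_n$, with a common grid and bounded degree, for which $\{n\mid d_F(A_n,B)\le1\}$ is already $\Pi^0_1$-complete.
\end{Theorem}
\begin{proof}
The distance is computable, by \cite{Neumann} or by Proposition \ref{prop:upper}. So $d_F(A,B)>1$ is semi-decidable. Apply Proposition \ref{prop:real} to the rules of Proposition \ref{prop:machine}, and let $A_n=A_{x_n}$. Then $d_F(A_n,B)\le1$ if and only if the machine of Theorem \ref{thm:minsky} does not halt on $n$.
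\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nexp}]
Hardness follows from Lemma \ref{lem:formula} and Proposition \ref{prop:hard}. For membership, put $\delta=\delta_1$ and $\eps=(\delta_2-\delta_1)/8$. A spline has a Lipschitz constant of polynomial bit length, and a polynomial-time computable surface has a polynomial modulus of continuity. In both cases a triangulated grid of exponential size meets the assumptions of Proposition \ref{prop:upper}, and the required distances can be computed in exponential time.
\end{proof}

Theorem \ref{thm:main} rules out any description of the distance by finitely many algebraic critical values, such as exists for curves. Indeed, the points $x_n$ converge monotonically, so a semialgebraic set contains either finitely many or almost all of them. Hence $x\mapsto d_F(A_x,B)$ is not semialgebraic, although the coefficients of $A_x$ are rational functions of $x$. Moreover, no computable function of the input size bounds $|d_F(A,B)-1|$ from below whenever it is non-zero.

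Both lower bounds persist if orientation-reversing homeomorphisms are admitted in \eqref{eq:def}, since Lemma \ref{lem:order} does not use the orientation. They also hold for splines of class $C^r$, for each fixed $r$: reparametrise each coordinate by a piecewise polynomial homeomorphism whose first $r$ derivatives vanish at the grid points. Our surfaces are not embedded, however, and some of their patches are degenerate. We do not know whether Theorem \ref{thm:main} holds for embedded surfaces, or whether one can take $m=3$ in Theorem \ref{thm:nexp}.

\end{document}
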